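\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\vi}{e^{i\alpha/2}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Determinants and divided powers in $U_q(\widehat{sl}_2)$]
{Determinants and divided powers in $U_q(\widehat{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Jing's formulas for the divided powers of the
Drinfeld generators of $U_q(\widehat{sl}_2)$ acting on Schur functions at
level one, and of the invariance of the Schur lattice under Lusztig's integral
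form. A divided power sends a Schur function to a single determinant of
Jacobi--Trudi type. The $q$-factorial appears one factor at a time, because
this determinant can be expanded along any of its rows.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Vertex operators connect symmetric functions with representations of affine
and quantum affine algebras. Bernstein's operator creates the Schur functions
row by row (see \cite{Z}), and the operators of Frenkel and Jing \cite{FJ}
realize each level one module of $U_q(\widehat{sl}_2)$ on a direct sum of
copies of the ring of symmetric functions. Beck, Frenkel and Jing \cite{BFJ}
used this realization to compare the canonical basis with Macdonald
polynomials. Jing \cite[Theorems 3.5 and 4.1]{J} then computed all divided
powers $X_n^{\pm(r)}$ of the Drinfeld generators on Schur functions, and
concluded that the $\mathbb Z[q,q^{-1}]$-span of the Schur basis is stable
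under Lusztig's integral form.

The difficulty in this theorem is the division by $[r]!$. In \cite{J} the
$r$th power is written as a multiple contour integral of a normally ordered
product. The factor $[r]!$ is extracted with a lemma of \cite{BFJ} on the
monomials of $\prod_{i<j}(z_i-qz_j)$ and the Poincar\'e polynomial of
$\mathfrak S_r$. The remaining integral is evaluated by the Cauchy identity,
the Weyl character formula and the skew-symmetry of products of Bernstein
operators. The shortest earlier stability argument that we know is due to
Chari and Jing \cite{CJ}, who determined Lusztig's lattice in all simply laced
types. They symmetrize a product of $r$ currents over $\mathfrak S_r$, which
produces $[r]!$ times a squared Vandermonde determinant, and then prove that
the relevant coefficient is divisible by $r!$. That argument does not give
the Schur function formulas. Its second step was later adapted to lattice
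vertex algebras \cite{HJ}.

Our goal is to prove Jing's theorem, formulas included, by applying one
generator at a time. Up to a rescaling and the involution $\omega$, both
currents are a single operator $T(z)=\sum T_nz^n$ depending on $t=q^{\mp2}$.
We border the Jacobi--Trudi determinant $D_0=s_\mu$ by $r$ rows and columns
to get a determinant $D_r$ with integral entries, and show that
\begin{equation}\label{E:intro}
T_{b-2r}D_r=(1+t+\cdots+t^r)\,D_{r+1}.
\end{equation}
The $r+1$ terms on the right are the expansions of $D_{r+1}$ along its first
$r+1$ rows. Thus a divided power of a generator sends a Schur function to one
determinant, and integrality is evident. Jing's formulas follow on expanding
this determinant by multilinearity. No product of currents in several
variables is formed and nothing is symmetrized, so none of the tools listed in
the previous paragraph is needed.

Several ingredients are classical. The case $r=t=0$ of our computation is the
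determinantal proof of Bernstein's formula; see \cite{CT}, and compare
\cite[I.5, Example 29]{M} and \cite{JR}. The determinants $D_r$ are instances
of Lascoux's multi-Schur functions \cite[\S1.4]{La}. For $\mu=\emptyset$ they
are Hankel determinants, as one expects from the squared Vandermonde
determinant of \cite{CJ} and Heine's integral formula (see \cite{LT}). When
also $q=1$, they are, up to sign, the rectangular Schur functions that occur as
weight vectors in \cite{IY} and \cite[\S6]{IMNY}. Our contribution is the
recursion \eqref{E:intro} and its use in place of symmetrization; we are not
aware of an earlier source for it.

Section \ref{S:schur} contains the recursion and the expansion of $D_r$. In
Section \ref{S:quantum} we recall the level one modules and deduce the main
theorem. Section \ref{S:form} treats the Chevalley generators and ends with
examples.

\section{Schur functions and bordered determinants}\label{S:schur}

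Let $\Lambda=\mathbb Z[h_1,h_2,\dots]$ be the ring of symmetric functions, let
$F=\mathbb Q(q)$, and let $\Lambda_F=F\otimes\Lambda=F[p_1,p_2,\dots]$. The
complete symmetric functions and the power sums are related by
\[
H(z)=\sum_{n\in\mathbb Z}h_nz^n=\exp\Bigl(\sum_{n\geq1}\frac{p_n}{n}z^n\Bigr),
\]
so that $h_0=1$ and $h_n=0$ for $n<0$. For any $\nu\in\mathbb Z^l$ put
\begin{equation}\label{E:JT}
s_\nu=\det(h_{\nu_i-i+j})_{1\leq i,j\leq l},
\end{equation}
an empty determinant being $1$. When $\nu$ is a partition, possibly padded
with zeros, this is the Schur function. We use two standard facts
\cite[I.2--I.3]{M}: the Schur functions form a $\mathbb Z$-basis of $\Lambda$,
and the $F$-algebra involution $\omega\colon p_n\mapsto(-1)^{n-1}p_n$ sends
$s_\la$ to $s_{\la'}$, where $\la'$ is the conjugate partition.

A permutation of rows shows that every $s_\nu$ is zero or $\pm s_\la$ for a
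partition $\la$. As in \cite{J}, the symbol $s_{\nu'}$ then means zero or
$\pm s_{\la'}$ respectively; that is, $s_{\nu'}=\omega s_\nu$. We write
$(\nu,\mu)$ for the juxtaposition of two tuples, and $l(\la)$ and $|\la|$ for
the length and the weight of a partition.

Fix $t\in F$ and define $g_n$ for $n\in\mathbb Z$ by
\begin{equation}\label{E:g}
\sum_ng_nz^n=H(z)H(tz),\qquad\text{that is,}\qquad
g_n=\sum_{k\geq0}t^kh_kh_{n-k}.
\end{equation}
By Taylor's formula,
$\tau_z=\exp\bigl(-\sum_{n\geq1}z^{-n}\,\partial/\partial p_n\bigr)$ is the
algebra homomorphism $\Lambda_F\to\Lambda_F[z^{-1}]$ given by
$p_n\mapsto p_n-z^{-n}$. Hence it multiplies $H(w)$ by $1-w/z$, and $H(w)H(tw)$
by $(1-w/z)(1-tw/z)$. In terms of coefficients,
\begin{equation}\label{E:shift}
\begin{aligned}
\tau_zh_n&=h_n-z^{-1}h_{n-1},\\
\tau_zg_n&=(g_n-z^{-1}g_{n-1})-tz^{-1}(g_{n-1}-z^{-1}g_{n-2}).
\end{aligned}
\end{equation}
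We shall study the vertex operator
\begin{equation}\label{E:T}
T(z)=H(z)H(tz)\,\tau_z=\sum_{n\in\mathbb Z}T_nz^n .
\end{equation}

\begin{definition}
For $b\in\mathbb Z$, $\mu\in\mathbb Z^l$ and $r\geq0$, let
$D_r=D_r(b,\mu;t)$ be the determinant of the matrix
$M_r=(m_{ij})_{1\leq i,j\leq r+l}$, where
\begin{equation}\label{E:entries}
m_{ij}=\begin{cases}
g_{b-2r+i+j} & \text{if } i\leq r,\\
h_{\mu_{i-r}-i+j} & \text{if } i>r.
\end{cases}
\end{equation}
\end{definition}

Thus $D_0=s_\mu$. The expressions in \eqref{E:entries} do not change when $r$,
$i$ and $j$ all increase by one. So $M_{r+1}$ is given by the same formula
\eqref{E:entries} as $M_r$, with $i$ and $j$ now running from $0$ to $r+l$.

\begin{lemma}\label{L:omit}
Let $\phi$ be an alternating multilinear form in $N$ arguments over a
commutative ring. For vectors $v_0,\dots,v_N$ and a scalar $x$,
\[
\phi(v_1-xv_0,\dots,v_N-xv_{N-1})
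=\sum_{j=0}^N(-x)^j\phi(v_0,\dots,\widehat{v_j},\dots,v_N),
\]
where the hat marks an omitted vector.
\end{lemma}

\begin{proof}
Expand the left side. A term vanishes if it takes $v_k$ from the $k$th
argument and $-xv_k$ from the next. Each remaining term takes the second
summand from the first $j$ arguments and the first summand from the others,
for some $0\leq j\leq N$.
\end{proof}

\begin{proposition}\label{P:recursion}
For all $r\geq0$ we have $T_{b-2r}D_r=(1+t+\cdots+t^r)D_{r+1}$. Consequently
\begin{equation}\label{E:iterate}
T_{b-2(r-1)}\cdots T_{b-2}T_b\,s_\mu
=D_r(b,\mu;t)\prod_{j=1}^{r}(1+t+\cdots+t^{j-1}).
\end{equation}
\end{proposition}

\begin{proof}
Put $N=r+l$ and write $M_{r+1}=(m_{ij})_{0\leq i,j\leq N}$ as above. Let
$\Delta_{ij}$ be its minor obtained by deleting row $i$ and column $j$.
Consider the row vectors
\[
u_i=(m_{ij}-z^{-1}m_{i,j-1})_{1\leq j\leq N},\qquad 0\leq i\leq N.
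\]
By \eqref{E:shift}, applying $\tau_z$ to the entries of $M_r$ gives the matrix
with rows
\[
u_1-tz^{-1}u_0,\ \dots,\ u_r-tz^{-1}u_{r-1},\quad u_{r+1},\ \dots,\ u_N.
\]
Apply Lemma \ref{L:omit} to the first $r$ rows, and then to the $N$ columns of
each resulting determinant:
\[
\tau_zD_r=\sum_{i=0}^r(-tz^{-1})^i\det(u_0,\dots,\widehat{u_i},\dots,u_N)
=\sum_{i=0}^rt^i\sum_{j=0}^N(-1)^{i+j}z^{-i-j}\Delta_{ij}.
\]
Now multiply by $\sum g_nz^n$ and take the coefficient of $z^{b-2r}$. This
replaces $z^{-i-j}$ by $g_{b-2r+i+j}$, which is $m_{ij}$ since $i\leq r$.
Therefore
\[
T_{b-2r}D_r=\sum_{i=0}^rt^i\sum_{j=0}^N(-1)^{i+j}m_{ij}\Delta_{ij}.
\]
The inner sum is the expansion of $D_{r+1}$ along row $i$. This proves the
recursion, and \eqref{E:iterate} follows by induction from $D_0=s_\mu$.
\end{proof}

\begin{remark}
For $t=0$ the operator $T_n$ is the Bernstein operator, denoted $S_{-n}$ in
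\cite{J}, and the case $r=0$ of the recursion reads
$S_{-b}s_\mu=s_{(b,\mu)}$. Hence $s_\nu=S_{-\nu_1}\cdots S_{-\nu_l}.1$ for
every $\nu\in\mathbb Z^l$, so \eqref{E:JT} agrees with the definition of
$s_\nu$ used there.
\end{remark}

It remains to express $D_r$ through Schur functions. This step is not needed
for integrality.

\begin{proposition}\label{P:expand}
Let $\delta=(r-1,\dots,1,0)$ and $\one=(1,\dots,1)\in\mathbb Z^r$. Then
\[
D_r(b,\mu;t)=\sum_{l(\la)\leq r}t^{|\la|}\,s_\la\,
s_{(b\one-\la-2\delta,\ \mu)},
\]
where $\la$ runs over partitions and only finitely many terms are nonzero.
\end{proposition}

\begin{proof}
Regard $D_r$ as an alternating form $\phi$ in the first $r$ rows of $M_r$, the
last $l$ rows being fixed. Let $w_k=(h_{b-r-k+j})_{1\leq j\leq r+l}$, which is
zero for $k>b+l$. By \eqref{E:g}, row $i\leq r$ of $M_r$ equals
$\sum_{k\geq0}t^{k-r+i}h_{k-r+i}\,w_k$, where $t^nh_n$ is read as $0$ for
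$n<0$. Expanding multilinearly, as in the Cauchy--Binet formula, we get
\[
D_r=\sum_{k_1>\cdots>k_r\geq0}
\det\bigl(t^{k_i-r+j}h_{k_i-r+j}\bigr)_{1\leq i,j\leq r}\;
\phi(w_{k_1},\dots,w_{k_r}).
\]
Write $k_i=\la_i+r-i$. By \eqref{E:JT} the first factor is $t^{|\la|}s_\la$.
The $j$th entry of $w_{k_i}$ is $h_{\nu_i-i+j}$ with $\nu_i=b-\la_i-2(r-i)$,
so the second factor is $s_{(\nu,\mu)}$.
\end{proof}

\section{Divided powers on the level one modules}\label{S:quantum}

Let $\mathcal A=\mathbb Z[q,q^{-1}]$. We write
$[n]=(q^n-q^{-n})/(q-q^{-1})$, $[r]!=[1][2]\cdots[r]$ and $x^{(r)}=x^r/[r]!$.

We recall the construction of \cite{FJ} in the normalization of \cite{J}. For
$i=0,1$ the Fock space and its Schur lattice are
\[
V_i=\bigoplus_{m\in\mathbb Z}\Lambda_F\,e^{m\alpha}\vi,\qquad
\mathcal L_i=\bigoplus_{m\in\mathbb Z}\ \bigoplus_\la
\mathcal A\,s_\la e^{m\alpha}\vi,
\]
where $\la$ runs over all partitions. We abbreviate $e^{m\alpha}\vi$ to
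$e^{k\alpha/2}$, with $k=2m+i$. The operator $\partial$ acts on
$\Lambda_Fe^{k\alpha/2}$ as the scalar $k$, and $e^{\pm\alpha}$ changes $k$ to
$k\pm2$. The Heisenberg generators act on $\Lambda_F$ by
\[
a_{-n}=p_n,\qquad a_n=\frac{n}{1+q^{2n}}\frac{\partial}{\partial p_n}
\qquad(n\geq1),
\]
and the currents $X^\pm(z)=\sum_{n\in\mathbb Z}X_n^\pm z^{-n-1}$ are
\begin{align*}
X^+(z)&=\exp\Bigl(\sum_{n\geq1}\frac{q^n+q^{-n}}{n}a_{-n}z^n\Bigr)
\exp\Bigl(-\sum_{n\geq1}\frac{q^n+q^{-n}}{n}a_nz^{-n}\Bigr)
e^{\alpha}z^{\partial},\\
X^-(z)&=\exp\Bigl(-\sum_{n\geq1}\frac{1+q^{2n}}{n}a_{-n}z^n\Bigr)
\exp\Bigl(\sum_{n\geq1}\frac{1+q^{2n}}{n}a_nz^{-n}\Bigr)
e^{-\alpha}z^{-\partial}.
\end{align*}
By \cite{FJ}, $V_i$ is the irreducible level one module $V(\Lambda_i)$ of
$U_q(\widehat{sl}_2)$, on which the Drinfeld generators act as $X_n^\pm$ and
the Chevalley generators as
\begin{equation}\label{E:chevalley}
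\begin{aligned}
e_1&=X_0^+, & f_1&=X_0^-, & K_1&=q^{\partial},\\
e_0&=X_1^-q^{-\partial}, & f_0&=q^{\partial}X_{-1}^+, & K_0&=q^{1-\partial}.
\end{aligned}
\end{equation}
The proof below uses only the explicit form of the currents.

\begin{theorem}[Jing]\label{T:main}
The lattices $\mathcal L_0$ and $\mathcal L_1$ are stable under $X_n^{\pm(r)}$
for all $n\in\mathbb Z$ and $r\geq0$. For every partition $\mu$ and every
$m\in\mathbb Z$,
\begin{align*}
&X_n^{+(r)}s_\mu e^{m\alpha}\vi\\
&\quad=q^{-3\binom r2-r(n+1+2m+i)}\sum_{l(\la)\leq r}q^{-2|\la|}\,s_\la\,
s_{(-\la-2\delta-(n+1+2m+i)\one,\ \mu)}\,e^{(m+r)\alpha}\vi,\\
&X_n^{-(r)}s_{\mu'}e^{m\alpha}\vi\\
&\quad=(-1)^{r(n+1+i)}q^{\binom r2}\sum_{l(\la)\leq r}q^{2|\la|}\,s_{\la'}\,
s_{(-\la-2\delta-(n+1-2m-i)\one,\ \mu)'}\,e^{(m-r)\alpha}\vi,
\end{align*}
with $\delta$ and $\one$ as in Proposition \ref{P:expand}.
\end{theorem}

\begin{proof}
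Let $k=2m+i$ and $f\in\Lambda_F$.

For $X^+$ take $t=q^{-2}$. The two exponentials in $X^+(z)$ are
$H(qz)H(q^{-1}z)$ and $\tau_{qz}$, so their product is $T(qz)$. Hence
\[
X_n^+(fe^{k\alpha/2})=q^{b}\,(T_bf)\,e^{(k+2)\alpha/2},\qquad b=-n-1-k.
\]
Each application of $X_n^+$ lowers $b$ by $2$. So $(X_n^+)^r$ acts on $f$ as
$q^{rb-2\binom r2}T_{b-2(r-1)}\cdots T_b$. The product over $j$ in
\eqref{E:iterate} equals $q^{-\binom r2}[r]!$, and therefore
\begin{equation}\label{E:plus}
X_n^{+(r)}s_\mu e^{k\alpha/2}
=q^{-3\binom r2-r(n+1+k)}\,D_r(-n-1-k,\mu;q^{-2})\,e^{(k+2r)\alpha/2}.
\end{equation}

For $X^-$ take $t=q^2$. The two exponentials in $X^-(z)$ are
$H(z)^{-1}H(q^2z)^{-1}$ and the substitution $p_j\mapsto p_j+z^{-j}$. The
first is the image of $H(-z)H(-q^2z)$ under $\omega$ and the second is
$\omega\tau_{-z}\omega$, so their product is $\omega T(-z)\omega$. Hence
\[
X_n^-\bigl((\omega f)e^{k\alpha/2}\bigr)
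=(-1)^{b}\,(\omega T_bf)\,e^{(k-2)\alpha/2},\qquad b=k-n-1.
\]
Again each application lowers $b$ by $2$. The product over $j$ in
\eqref{E:iterate} now equals $q^{\binom r2}[r]!$, and therefore
\begin{equation}\label{E:minus}
X_n^{-(r)}s_{\mu'}e^{k\alpha/2}
=(-1)^{r(n+1+k)}q^{\binom r2}\,\omega D_r(k-n-1,\mu;q^{2})\,e^{(k-2r)\alpha/2}.
\end{equation}

The entries of both determinants lie in the ring $\mathcal A\otimes\Lambda$,
which is stable under $\omega$ and has the Schur functions as an
$\mathcal A$-basis. This proves that $\mathcal L_i$ is stable. Inserting
Proposition \ref{P:expand} into \eqref{E:plus} and \eqref{E:minus} gives the
two formulas.
\end{proof}

\section{Action of the integral form of $U_q(\widehat{sl}_2)$}\label{S:form}

Lusztig's integral form $U_q(\widehat{sl}_2)_{\mathcal A}$ is the
$\mathcal A$-subalgebra generated by $e_j^{(r)}$, $f_j^{(r)}$ and $K_j^{\pm1}$
for $j=0,1$ and $r\geq0$. By \eqref{E:chevalley}, on $\Lambda_Fe^{k\alpha/2}$
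we have
\[
f_0^{(r)}=q^{rk+r(r+1)}X_{-1}^{+(r)},\qquad
e_0^{(r)}=q^{-rk+r(r-1)}X_1^{-(r)}.
\]
So \eqref{E:plus} and \eqref{E:minus} give
\begin{align}
e_1^{(r)}s_\mu e^{k\alpha/2}
&=q^{-3\binom r2-r(k+1)}\,D_r(-k-1,\mu;q^{-2})\,e^{(k+2r)\alpha/2},
\label{E:e1}\\
f_1^{(r)}s_{\mu'}e^{k\alpha/2}
&=(-1)^{r(k+1)}q^{\binom r2}\,\omega D_r(k-1,\mu;q^2)\,e^{(k-2r)\alpha/2},
\label{E:f1}\\
f_0^{(r)}s_\mu e^{k\alpha/2}
&=q^{r(5-r)/2}\,D_r(-k,\mu;q^{-2})\,e^{(k+2r)\alpha/2},
\label{E:f0}\\
e_0^{(r)}s_{\mu'}e^{k\alpha/2}
&=(-1)^{rk}q^{3\binom r2-rk}\,\omega D_r(k-2,\mu;q^2)\,e^{(k-2r)\alpha/2}.
\label{E:e0}
\end{align}
The right sides lie in $\mathcal L_i$, and each $K_j^{\pm1}$ multiplies a
Schur basis vector by a power of $q$. We have therefore also proved
\cite[Theorem 4.1]{J}.

\begin{theorem}[Jing]
For $i=0,1$ the lattice $\mathcal L_i$ is a
$U_q(\widehat{sl}_2)_{\mathcal A}$-submodule of $V_i$. In particular it
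contains Lusztig's lattice $U_q(\widehat{sl}_2)_{\mathcal A}\,\vi$.
\end{theorem}

\begin{example}
From $g_1=(1+t)h_1$ and $g_2=(1+t^2)h_2+th_1^2$ we find
\begin{align*}
D_1(1,(1);t)&=\begin{vmatrix}g_1&g_2\\1&h_1\end{vmatrix}
=s_{(1,1)}-t^2s_{(2)},\\
D_2(2,\emptyset;t)&=\begin{vmatrix}1&g_1\\g_1&g_2\end{vmatrix}
=-ts_{(2)}-(1+t+t^2)s_{(1,1)}.
\end{align*}
By \eqref{E:f1} and \eqref{E:f0},
\[
f_1s_{(1)}e^{\alpha}=-s_{(2)}+q^4s_{(1,1)},\qquad
f_0^{(2)}e^{-\alpha}=-q\bigl(s_{(2)}+[3]s_{(1,1)}\bigr)e^{\alpha}.
\]
\end{example}

\begin{example}
For $b=r-1$ and $\mu=\emptyset$ the matrix $M_r$ has ones on the antidiagonal
and zeros above it, so $D_r=(-1)^{\binom r2}$. By \eqref{E:f0} and
\eqref{E:e0},
\begin{align*}
f_0^{(r)}e^{(1-r)\alpha/2}&=(-1)^{\binom r2}q^{r(5-r)/2}e^{(1+r)\alpha/2},\\
e_0^{(r)}e^{(1+r)\alpha/2}&=(-1)^{\binom r2}q^{r(r-5)/2}e^{(1-r)\alpha/2}.
\end{align*}
The two scalars are inverse to each other, as they must be, because
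$e^{(1-r)\alpha/2}$ is killed by $e_0$ and has $K_0$-eigenvalue $q^r$. This
confirms the term $3\binom r2$ in the exponent of \eqref{E:e0}. Formula (4.4)
of the preprint version of \cite{J} has $-\binom r2$ in its place; the
difference is a unit of $\mathcal A$ and affects neither theorem.
\end{example}

\begin{thebibliography}{IMNY}

\bibitem[BFJ]{BFJ} J.~Beck, I.B.~Frenkel and N.~Jing, Canonical basis and
Macdonald polynomials, Adv. Math. {\bf 140} (1998), 95--127.

\bibitem[CT]{CT} C.~Carr\'e and J.-Y.~Thibon, Plethysm and vertex operators,
Adv. in Appl. Math. {\bf 13} (1992), 390--403.

\bibitem[CJ]{CJ} V.~Chari and N.~Jing, Realization of level one
representations of $U_q(\widehat{\mathfrak g})$ at a root of unity, Duke Math.
J. {\bf 108} (2001), 183--197; arXiv:math/9909118.

\bibitem[FJ]{FJ} I.B.~Frenkel and N.~Jing, Vertex representations of quantum
affine algebras, Proc. Natl. Acad. Sci. USA {\bf 85} (1988), 9373--9377.

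\bibitem[HJ]{HJ} H.~Huang and N.~Jing, Lattice structure of modular vertex
algebras, arXiv:2104.05223.

\bibitem[IMNY]{IMNY} T.~Ikeda, H.~Mizukawa, T.~Nakajima and H.-F.~Yamada,
Mixed expansion formula for the rectangular Schur functions and the affine Lie
algebra $A_1^{(1)}$, arXiv:math/0512257.

\bibitem[IY]{IY} T.~Ikeda and H.-F.~Yamada, Polynomial $\tau$-functions of the
NLS-Toda hierarchy and the Virasoro singular vectors, Lett. Math. Phys.
{\bf 60} (2002), 147--156.

\bibitem[J]{J} N.~Jing, Symmetric polynomials and $U_q(\widehat{sl}_2)$,
Represent. Theory {\bf 4} (2000), 46--63; arXiv:math/9902109. Numbered
references are to the preprint as revised on June 22, 1999.

\bibitem[JR]{JR} N.~Jing and N.~Rozhkovskaya, Vertex operators arising from
Jacobi--Trudi identities, arXiv:1411.4725.

\bibitem[La]{La} A.~Lascoux, {\em Symmetric functions and combinatorial
operators on polynomials}, CBMS Regional Conference Series in Mathematics
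{\bf 99}, Amer. Math. Soc., Providence, RI, 2003.

\bibitem[LT]{LT} J.-G.~Luque and J.-Y.~Thibon, Hankel hyperdeterminants and
Selberg integrals, arXiv:math-ph/0211044.

\bibitem[M]{M} I.G.~Macdonald, {\em Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, New York, 1995.

\bibitem[Z]{Z} A.~Zelevinsky, {\em Representations of finite classical groups:
a Hopf algebra approach}, Lecture Notes in Mathematics {\bf 869},
Springer-Verlag, Berlin, 1981.

\end{thebibliography}

\end{document}
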